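\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,url}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Cells}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\rew}{\mathit{rew}}
\newcommand{\post}{\mathit{post}}
\newcommand{\FP}{\mathit{FP}^2}
\newcommand{\VP}{V_{\mathsf P}}
\newcommand{\Fair}{\Pi_2^{\mathcal F}}
\newcommand{\ex}{\mathit{exit}}
\newcommand{\eps}{\varepsilon}

\title{Fair Adversaries in Stochastic Games with Signed Rewards and No Stopping Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Fair Adversaries with Signed Rewards and No Stopping Assumption}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study turn-based zero-sum stochastic games with total reward payoff in which the minimizer must play fairly. Castro, D'Argenio, Demasi and Putruele proved that these games are determined when rewards are non-negative and fair play terminates almost surely. We remove both hypotheses. With divergent sums and expectations resolved against the minimizer, every finite game with real rewards is determined, for any prefix-independent Borel notion of fairness. For the fairness of Castro et al., the finite values form the greatest fixed point of a Bellman operator in which certain end components are collapsed, and computing the values is polynomial-time equivalent to solving simple stochastic games. This covers two-player stochastic shortest path games with arbitrary weights. For non-negative rewards, both players still have memoryless optimal strategies. For signed rewards, a small example shows that the maximizer may need infinite memory even to approach the value, and that determinacy fails if the maximizer is the fair player.
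\end{abstract}

\section{Introduction}\label{sec:intro}

Stochastic games are a standard model of a controller that works in an uncertain and hostile environment. Under the \emph{total reward} objective, the controller (Player~1) maximizes the expected sum of the rewards along a play, and the environment (Player~2) minimizes it. An unrestricted environment is often too pessimistic a model, since it may block the controller forever. Fairness assumptions rule out such behavior \cite{BK98}.

Castro, D'Argenio, Demasi and Putruele \cite{CDDP} studied total rewards against an almost surely fair minimizer. They proved determinacy, obtained memoryless optimal strategies, and identified the value as a greatest fixed point. Their theorem has two hypotheses. Rewards must be non-negative, and the game must be \emph{stopping under fairness}, meaning that a terminal vertex is reached with probability~1 whenever Player~2 is fair. The first excludes controllers that pay for their actions, and the second excludes systems that may run forever. They left negative rewards open, and remarked that the solution of the general stochastic shortest path problem by Baier et al.\ \cite{BBDGS} had no two-player counterpart.

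In this paper we drop both hypotheses. Sums and expectations can then diverge, and we resolve both cases against the player who carries the fairness obligation: the payoff is the upper limit of the partial sums, and $\infty-\infty=+\infty$. Neither convention changes anything in the setting of \cite{CDDP}. The main difficulty comes from random cycles of mean zero. Player~2 can turn their fluctuations into an arbitrarily large expected gain by choosing when to stop, and the Bellman equations do not detect this.

Our contributions are as follows. (1)~Every finite game with real rewards is determined, for every prefix-independent Borel fairness condition (Theorem~\ref{th:det}). (2)~For the fairness of \cite{CDDP}, the finite values are the greatest fixed point of a collapsed Bellman operator (Theorem~\ref{th:gfp}), and memoryless strategies are optimal if rewards are non-negative (Corollary~\ref{cor:nonneg}). (3)~For this fairness, computing the values is polynomial-time equivalent to solving simple stochastic games, so the threshold problem is in $\mathrm{NP}\cap\mathrm{coNP}$ (Theorem~\ref{th:alg}). (4)~Already in games that stop under fairness, infinite memory can be necessary, and determinacy fails if either the convention $\infty-\infty=+\infty$ or the role of the fair player is reversed (Proposition~\ref{prop:sharp}).

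Section~\ref{sec:example} presents an example and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the results. Sections~\ref{sec:related} and~\ref{sec:concl} discuss related work and open questions. Proofs omitted from the text are in the Appendix.

\section{The Gambler vs.\ the Fair House (A Motivating Example)}\label{sec:example}

A gambler (Player~1) bets one dollar per round on an unbiased coin. Before each round the house (Player~2) may close the table, and it then owes him 10 dollars. If the table stays open, he either bets or walks away without compensation. The game starts at $a$ and has the edges
\[
a\to p,\,b\qquad b\to t,\,c\qquad c\to w,\,\ell\qquad w\to a\qquad \ell\to a\qquad p\to t .
\]
The house owns $a$, the gambler owns $b$, the vertex $c$ is the coin, and $t$ is terminal. The non-zero rewards are $r(p)=10$, $r(w)=1$ and $r(\ell)=-1$. Fairness forbids the house to keep the table open forever, so the game stops under fairness.

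The Bellman equations reduce to $y(a)=\min\{10,\max\{0,y(a)\}\}$. Their greatest solution is $10$, and it tells the gambler to bet forever. This is the worst thing he can do: the house waits until he has lost $L$ dollars, which happens almost surely, and then closes. On the other hand, if he is sure to walk away eventually, the house can wait for him to leave, and he cannot secure more than~$0$.

Nevertheless, the value is $10$. The gambler counts the excursions of his winnings above zero, and leaves if they reach $2^k/\eps$ during the $k$-th excursion. This happens with probability at most $\eps$. These rare large wins ensure that no closing rule makes his expected winnings from the coin negative. Section~\ref{sec:main} turns this idea into a strategy for arbitrary games.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{CDDP}. A \emph{game} is a tuple $\G=(V,(V_1,V_2,\VP),\delta,r)$. The finite set $V$ is partitioned into the vertices of Player~1 (he), those of Player~2 (she), and the probabilistic vertices. The pairs with $\delta(u,v)>0$ are the \emph{edges}, and $\post(u)\ne\emptyset$ is the set of successors of $u$. For $u\in\VP$, $\delta(u,\cdot)$ is a distribution. The reward function $r:V\to\R$ is arbitrary, and $R=\max_v|r(v)|$. A vertex is \emph{terminal} if its only edge is a self-loop and its reward is $0$. The set $T$ of terminal vertices may be empty.

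Strategies may use the history and may randomize. The set of strategies of Player~$i$ is $\Pi_i$, and MD stands for memoryless deterministic. Two strategies and an initial vertex give a measure $\Prob^{\pi_1,\pi_2}_v$ on plays $\omega=\omega_0\omega_1\cdots$, with expectation $\E^{\pi_1,\pi_2}_v$. We omit indices when they are clear. A strategy \emph{ensures} a property if the property holds against every strategy of the opponent. The set of vertices that occur infinitely often in $\omega$ is $\inf(\omega)$. For Markov decision processes (MDPs), end components and bottom strongly connected components (BSCCs), see \cite{BaierKatoen}.

A \emph{subgame} keeps some vertices and some edges among them, so that every kept vertex has a successor and probabilistic vertices keep all their edges. We write $\G|X$ for the restriction to $X$ that keeps all edges within $X$.

The total reward of a play and the expectation of a Borel function $g$ are
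\[
\rew=\limsup_{n\to\infty}S_n,\quad\text{where } S_n=\sum_{i<n}r(\omega_i),\qquad\quad \E[g]=\E[g^+]-\E[g^-].
\]
Here $\E[g]=+\infty$ whenever $\E[g^+]=\infty$.

For $0\le\kappa<1$, define
\[
\Gamma_\kappa y(v)=r(v)+\begin{cases}
\max_{u\in\post(v)}y(u)& v\in V_1,\\
\min_{u\in\post(v)}y(u)& v\in V_2,\\
(1-\kappa)\sum_u\delta(v,u)y(u)+\kappa\min_{u\in\post(v)}y(u)& v\in\VP .
\end{cases}
\]
The Bellman operator is $\Gamma=\Gamma_0$. In $\Gamma_\kappa$, Player~2 chooses the outcome of each random move with probability $\kappa$. These operators are monotone, commute with the addition of constants, and extend to vectors with entries $-\infty$.

For $y\in\R^X$, the \emph{increment} of an edge within $X$ is $d_y(u,v)=r(u)+y(v)-y(u)$. The edge is \emph{neutral} if its increment is $0$. These are the increments of the process
\[
Y_n=S_n+y(\omega_n).
\]
We call $y$ a \emph{subsolution on $X$} if $\G|X$ is a subgame and $y\le\Gamma y$ in it. Then $\G_y$ is the subgame of $\G|X$ in which Player~1 keeps only his edges with $d_y\ge0$. In $\G_y$, the process $Y_n$ is a submartingale under all strategies.

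We use the following facts, together with textbook martingale theory \cite{Durrett}.
\begin{description}
\item[(F1)] For a Borel set $B$ of plays, the game in which one player maximizes $\Prob(B)$ and the other minimizes it has a value \cite{Martin,MS}.
\item[(F2)] Almost surely, if $u\in\inf(\omega)$, then every edge that has positive probability at $u$, under $\delta$ or under a memoryless strategy, is taken infinitely often.
\item[(F3)] A submartingale with bounded increments converges almost surely on the event that it is bounded above, and symmetrically for supermartingales. Since $Y_n$ has finitely many possible increments, it converges only if the play eventually uses only neutral edges.
\item[(F4)] Suppose that only one player can leave a subgame, and that the other follows a strategy of the subgame. Upper bounds that this strategy ensures there remain valid in the full game for events that occur while the play is in the subgame. (Moving the probability of forbidden edges to allowed ones makes no path of the subgame less likely.)
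\item[(F5)] If $\Lambda:\R^X\to\R^X$ is piecewise affine and nonexpansive in the supremum norm, there are $g,h\in\R^X$ with $\Lambda(h+tg)=h+(t+1)g$ for all $t\ge0$ \cite{Kohlberg}.
\item[(F6)] Let $B\subseteq V^\infty$ be Borel and prefix-independent, and suppose that every shuffle of two sequences outside $B$ is outside $B$. Then the player who maximizes $\Prob(B)$ has an MD strategy that is optimal from every vertex \cite[Thm.~1.1]{GK}.
\end{description}

\section{Non-Stopping Games and Fair Strategies}\label{sec:main}

We begin with a general notion of fairness.

\begin{definition}
A \emph{fairness condition} is a Borel set $\Omega\subseteq V^\infty$ that is prefix-independent, that is, invariant under adding and removing finite prefixes. A strategy of Player~2 is \emph{fair} if it ensures $\Prob_v(\Omega)=1$ for every $v$. The set of fair strategies is $\Fair$, and we assume that it is not empty.
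\end{definition}

The condition used in \cite{CDDP} is
\[
\FP=\{\omega\mid \post(v)\subseteq\inf(\omega)\text{ for all }v\in V_2\cap\inf(\omega)\}.
\]
Other examples are weak fairness, strong fairness for any chosen set of Player~2 edges, termination, and the trivial condition $V^\infty$.

It is convenient to turn the restriction on strategies into a penalty. Let $f=\rew$ on $\Omega$ and $f=+\infty$ outside $\Omega$, and define
\[
x(v)=\inf_{\pi_2\in\Pi_2}\sup_{\pi_1\in\Pi_1}\E_v^{\pi_1,\pi_2}[f].
\]
Prefix-independence gives $f(\omega)=S_n+f(\omega_n\omega_{n+1}\cdots)$. Our aim is to show that Player~1 can approach $x(v)$.

\paragraph{Locating the infinite values.}
Let $V^+$ be the set of vertices from which Player~1 can ensure a positive lower bound on $\Prob(f=+\infty)$, and let $U=V\setminus V^+$. From $V^+$ he ensures $\E[f]=+\infty$. Outside $V^+$, Player~2 can control the whole sequence of partial sums.

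\begin{lemma}\label{lem:plus}
$\G|U$ is a subgame that Player~1 cannot leave. There is a constant $K_2$ such that, from every vertex of $U$, Player~2 has a strategy in $\G|U$ that ensures $\Prob(\Omega)=1$ and $\E[\sup_nS_n]\le K_2$.
\end{lemma}

The corresponding guarantee for Player~1 comes from biasing the coins against him. Call $h\in\R^X$ a \emph{safety vector} of a game on $X$ if $h\le\Gamma_\kappa h$ for some $\kappa>0$. Equivalently, $h$ is a subsolution, and at each probabilistic vertex either all increments are non-negative or the mean increment is positive.

\begin{lemma}\label{lem:alt}
Consider a game with vertex set $X\neq\emptyset$.
\begin{enumerate}
\item[(a)] If it has a safety vector, then Player~1 has an MD strategy that ensures $\E[\inf_nS_n]\ge-K_1$ from every vertex, for some constant $K_1$.
\item[(b)] Otherwise there are a non-empty $A\subseteq X$, a vector $h\in\R^A$ and an MD strategy of Player~2 that ensures the following from $A$. The play stays in $A$, the process $S_n+h(\omega_n)$ is a supermartingale, and $\inf_nS_n=-\infty$ almost surely.
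\end{enumerate}
\end{lemma}

We call the strategies of Lemmas~\ref{lem:plus} and~\ref{lem:alt}(a) \emph{safe}. The two lemmas determine where $x$ is finite.

\begin{lemma}\label{lem:part}
There is a largest set $V^0\subseteq U$ such that $\G|V^0$ is a subgame with a safety vector and all Player~2 edges that leave $V^0$ lead to $V^+$. The vector $x$ is finite on $V^0$ and equals $-\infty$ on $V^-=U\setminus V^0$.
\end{lemma}

We will often let Player~2 \emph{settle} at a stopping time. This means that from the current vertex $u$ she starts a strategy that ensures $\E[f]\le x(u)+\eps$ if $u\in V^0$, and $\E[f]\le-1/\eps$ if $u\in V^-$. Such a strategy keeps $\E[f^+]$ uniformly bounded, since otherwise Player~1 could mix countably many strategies and make it infinite. So if $S_n$ is bounded above when she settles, the expected payoff can be computed by conditioning on that moment. Settling after one step and letting $\eps\to0$ shows that $x$ is a subsolution on $V^0$.

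\paragraph{Determinacy of games under fairness.}
A subsolution can promise Player~1 a reward that he never collects. The next definition excludes this.

\begin{definition}
Let $y$ be a subsolution on $V^0$. A step from $u$ to $u'$ is \emph{productive} if $d_y(u,u')>0$ or $y(u)\le0$. We call $y$ \emph{admissible} if, from every vertex of $\G_y$, Player~1 can ensure in $\G_y$ that almost every play in $\Omega$ has infinitely many productive steps.
\end{definition}

\begin{lemma}\label{lem:adm}
The restriction of $x$ to $V^0$ is admissible.
\end{lemma}

As Section~\ref{sec:example} shows, a strategy that witnesses admissibility can be exploited by optional stopping. The gambler's remedy works for any martingale with bounded increments.

\begin{lemma}\label{lem:mart}
Let $N_n$ be a martingale with $N_0=0$ and increments bounded by $M>0$, and let $\eps>0$. Put $\rho_0=0$ and $\rho_{k+1}=\inf\{n>\rho_k\mid N_n\le0\}$. Let $\theta$ be the first $n$ such that, for some $k$,
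\[
\rho_k<n\le\rho_{k+1}\quad\text{and}\quad N_n\ge 2^{k+2}M/\eps .
\]
Then $\Prob(\theta<\infty)\le\eps$. Moreover, if $N_{n\wedge\theta}$ converges almost surely to a variable $N_\theta$ with $\E[N_\theta^+]<\infty$, then $\E[N_\theta]\ge0$.
\end{lemma}
\begin{proof}
If $\rho_k<\infty$ and $N_{\rho_k+1}>0$, then from time $\rho_k+1$ to time $\rho_{k+1}$ the process $N_n+M$ is a non-negative martingale that starts at or below $2M$. By the maximal inequality, the $k$-th threshold is reached with probability at most $2^{-k-1}\eps$. Summing over $k\ge0$ gives the first claim.

For fixed $k$, the martingale $N_{n\wedge\theta\wedge\rho_k}$ is bounded above. By Fatou's lemma, its limit satisfies $\E[N_{\theta\wedge\rho_k}]\ge0$. This limit is at most $0$ if $\rho_k<\theta$, and equals $N_\theta$ otherwise. Hence $N_{\theta\wedge\rho_k}\le N_\theta^+$ for all $k$. As $\rho_k\ge k$, we also have $N_{\theta\wedge\rho_k}\to N_\theta$. Fatou's lemma with the integrable majorant $N_\theta^+$ gives $\E[N_\theta]\ge0$.\qed
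\end{proof}

\begin{lemma}\label{lem:lower}
If $y$ is admissible, $v\in V^0$ and $b<y(v)$, then Player~1 can ensure $\E_v[f]\ge b$.
\end{lemma}
\begin{proof}
Consider the accumulated luck
\[
N_n=\sum_{i<n,\ \omega_i\in\VP}\Big(y(\omega_{i+1})-\sum_u\delta(\omega_i,u)\,y(u)\Big).
\]
It is a martingale with bounded increments under all strategies in $\G|V^0$. Let $\theta$ be as in Lemma~\ref{lem:mart}. Player~1 follows a strategy witnessing admissibility until time $\theta$, and his safe strategy in $\G|V^0$ afterwards. If the play enters $V^+$, he switches to a strategy that ensures $\E[f]=+\infty$.

Fix a strategy of Player~2. We may assume $\E[f^+]<\infty$. Then almost surely the play stays in $V^0$, belongs to $\Omega$, and has $\sup_nS_n<\infty$. Up to time $\theta$ the play is in $\G_y$, so $Y_n-N_n$ is non-decreasing and $Y_n\ge y(v)+N_n$.

On $\{\theta=\infty\}$, both $Y_n$ and $N_n$ are bounded above, so they converge by (F3). Eventually all steps are neutral, and admissibility gives $y(\omega_n)\le0$ infinitely often. Hence
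\[
f=\limsup_n\,(Y_n-y(\omega_n))\ge\lim_nY_n\ge y(v)+N_\theta .
\]
On $\{\theta<\infty\}$ we have $f\ge y(v)+N_\theta-H$, where
\[
H=\|y\|_\infty-\inf_m(S_{\theta+m}-S_\theta)\ge0.
\]
Put $H=0$ on $\{\theta=\infty\}$. Lemmas~\ref{lem:alt}(a) and~\ref{lem:mart} give $\E[H]\le\eps(\|y\|_\infty+K_1)$.

In both cases $f\ge y(v)+N_\theta-H$. Thus $\E[N_\theta^+]<\infty$, and Lemma~\ref{lem:mart} yields $\E[f]\ge y(v)-\eps(\|y\|_\infty+K_1)$. It remains to choose $\eps$ small.\qed
\end{proof}

\begin{theorem}\label{th:det}
For every finite game with real rewards, every fairness condition and every vertex $v$,
\[
\inf_{\pi_2\in\Fair}\ \sup_{\pi_1\in\Pi_1}\E_v^{\pi_1,\pi_2}[\rew]
=\sup_{\pi_1\in\Pi_1}\ \inf_{\pi_2\in\Fair}\E_v^{\pi_1,\pi_2}[\rew]=x(v).
\]
The value is $+\infty$ on $V^+$ and $-\infty$ on $V^-$. On $V^0$ it is the greatest admissible vector.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:part}, \ref{lem:adm} and~\ref{lem:lower}, Player~1 can ensure $\E_v[f]\ge b$ for each real $b<x(v)$. Against a fair strategy, $f=\rew$ almost surely. So $\sup\inf\ge x(v)$.

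For each real $b>x(v)$, Player~2 can ensure $\E_v[f]\le b$, and in doing so she ensures $\Prob_v(\Omega)=1$. Her strategy becomes fair if we let it follow some fair strategy from all other initial vertices. So $\inf\sup\le x(v)$.

The inequality $\sup\inf\le\inf\sup$ always holds. Finally, $x$ is admissible by Lemma~\ref{lem:adm}, and it dominates every admissible vector by Lemma~\ref{lem:lower}.\qed
\end{proof}

The strategies of Player~2 in this proof make the expectation exist against every strategy of Player~1. So our convention can be read as one more obligation on the fair player. The next result shows that this convention and the memory used in Lemma~\ref{lem:lower} are both needed.

\begin{proposition}\label{prop:sharp}
Consider the game of Section~\ref{sec:example} from $a$, with $\Omega=\FP$.
\begin{enumerate}
\item[(a)] The value is $10$. Player~1 has no optimal strategy, and no finite-memory strategy ensures more than $0$.
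\item[(b)] If the edge $b\to t$ is deleted, the value becomes $-\infty$, although the greatest fixed point of $\Gamma$ that vanishes at $t$ is unchanged.
\item[(c)] Under the convention $\infty-\infty=-\infty$, we have $\inf\sup=10$ and $\sup\inf=0$.
\end{enumerate}
\end{proposition}

Negating the rewards and exchanging the players in (c) gives a game with a fair maximizer that is not determined under our convention.

\paragraph{The value as a greatest fixed point.}
From now on $\Omega=\FP$. Strong fairness for all Player~2 edges reduces to this case by subdividing these edges. We look for the places where Player~1 can keep a fair play forever without losing reward.

\begin{definition}
A \emph{cell} is a pair $(D,y)$ such that $y$ is a subsolution on $D\ne\emptyset$, no Player~2 edge leaves $D$, and $\G_y$ is strongly connected. The cell is \emph{flat} if the following hold.
\begin{enumerate}
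\item[(i)] All Player~1 edges and probabilistic edges of $\G_y$ are neutral, and every Player~2 vertex of $D$ has a neutral edge.
\item[(ii)] Let $\M_y$ be the MDP obtained from $\G_y$ by letting Player~2 choose uniformly among her neutral edges. No Player~2 edge of $\G$ leaves an end component of $\M_y$.
\end{enumerate}
\end{definition}

In a flat cell, Player~2 can therefore be fair while keeping $Y_n$ constant, as long as Player~1 stays in $\G_y$. Flatness can be tested in polynomial time: for each Player~2 edge $(u,u')$, check whether some end component of $\M_y$ contains $u$ and avoids $u'$.

\begin{lemma}\label{lem:cell}
A cell that is not flat is contained in $V^+$. A flat cell is strongly connected by its neutral edges, and is contained either in $V^+$ or in $V^0$.
\end{lemma}

There may be exponentially many cells, but a disjoint family accounts for all that matter.

\begin{lemma}\label{lem:dec}
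There are a set $Z\subseteq V^+$ and a family $\Cells$ of pairwise disjoint flat cells, all disjoint from $Z$, with the following property. Every cell $(D,y)$ disjoint from $Z$ is contained in some $(C,\phi)\in\Cells$, and $y-\phi$ is constant on $D$.
\end{lemma}

We normalize each $(C,\phi)\in\Cells$ so that $\min_C\phi=0$. An \emph{exit} of $C$ is a Player~1 edge $(u,u')$ with $u\in C$ and $u'\notin C$. Put
\[
\ex_C(y)=\max\{\,r(u)+y(u')-\phi(u)\mid (u,u')\text{ is an exit of }C\,\},
\]
where $\max\emptyset=-\infty$ and $y=-\infty$ outside its domain. The \emph{collapsed Bellman operator} on $\R^{V^0}$ lets Player~1 either stay in $C$ forever or take the best exit:
\[
\widehat\Gamma y(v)=\begin{cases}
\phi(v)+\max\{0,\ex_C(y)\}&\text{if }v\in C\text{ for some }(C,\phi)\in\Cells,\\
\Gamma y(v)\text{, computed in }\G|V^0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{th:gfp}
On $V^0$, the value is the greatest real solution of $y\le\widehat\Gamma y$. In particular, it is the greatest fixed point of $\widehat\Gamma$.
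\end{theorem}
\begin{proof}
We first show $x\le\widehat\Gamma x$. Outside the members of $\Cells$ this holds because $x$ is a subsolution. Let $v\in C\subseteq V^0$, $m=\max_C(x-\phi)$ and $e=\max\{0,\ex_C(x)\}$. Choose $\gamma>0$ below every non-zero $|d_\phi|$ within $C$. From $v$, Player~2 plays uniformly among her $\phi$-neutral edges until Player~1 leaves $\G_\phi$, and then she settles. Until that step, $S_n+\phi(\omega_n)=\phi(v)$.
\begin{itemize}
\item If he never leaves $\G_\phi$, the play is almost surely fair by (ii), and $f\le\phi(v)$.
\item If he takes an exit, the conditional expected payoff is at most $\phi(v)+e+\eps$, for small $\eps$.
\item If he takes a non-neutral edge within $C$, it is at most $\phi(v)-\gamma+m+\eps$.
\end{itemize}
Thus $m\le\max\{e,m-\gamma\}$, and so $m\le e$, as required.

Now let $y\le\widehat\Gamma y$. The vector $\widehat\Gamma y$ is a solution too, and dominates $y$. So we may assume that $y=\phi+c_C$ on each member $C\subseteq V^0$, for a constant $c_C\le\max\{0,\ex_C(y)\}$. Then $y$ is a subsolution. Let Player~1 play uniformly in $\G_y$. By (F2), for almost every fair play the set $D=\inf(\omega)$ is closed under all edges of $\G_y$ and all Player~2 edges of $\G$. Hence $(D,y|_D)$ is a cell disjoint from $Z$, and $D\subseteq C$ for some member $C$. Since $C$ is strongly connected in $\G_y$, we get $D=C$, and no exit of $C$ belongs to $\G_y$. This means $\ex_C(y)<c_C$, which forces $c_C\le0$. A vertex with $\phi=0$ is visited infinitely often, and $y\le0$ there. So $y$ is admissible, and $y\le x$ by Theorem~\ref{th:det}.

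Finally, $\widehat\Gamma x$ is a solution that dominates $x$, so it equals $x$.\qed
\end{proof}

\begin{corollary}\label{cor:stop}
If $\G$ is stopping under fairness, then $V^+=\emptyset$, and on $V^0$ the value is the greatest fixed point of $\Gamma$ in $\G|V^0$ that vanishes on $T$.
\end{corollary}

If the rewards are also non-negative, then $V^0=V$, and we recover the characterization of \cite{CDDP}. Memoryless optimality does not depend on stopping either.

\begin{corollary}\label{cor:nonneg}
In every game with non-negative rewards, Player~1 has an optimal MD strategy and Player~2 has an optimal memoryless fair strategy.
\end{corollary}

The strategy of Player~2 may have to randomize, since fairness alone can require this in a game that does not stop.

\paragraph{An algorithmic solution.}
Assume that rewards and probabilities are rationals written in binary. An \emph{SSG oracle} solves simple stochastic games \cite{Condon}. We use it only through the following lemma.

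\begin{lemma}\label{lem:oracle}
Let each coordinate of an operator $\Psi$ on $\R^X$ be the maximum or the minimum of a given list of maps $y\mapsto c+\sum_up(u)y(u)$, with rational coefficients, $p\ge0$ and $\sum_up(u)\le1$. The greatest solution of $y\le\Psi y$ in $[-\infty,0]^X$ can be computed in polynomial time with an SSG oracle.
\end{lemma}

Once $Z$ is known, the set $V^+$ can be found by graph algorithms.

\begin{lemma}\label{lem:U}
Start with $X=V\setminus Z$ and apply the following rules as long as possible.
\begin{enumerate}
\item[(a)] Delete a vertex of $V_1\cup\VP$ with a successor outside $X$, or a vertex of $V_2$ with no successor in $X$.
\item[(b)] If (a) does not apply, consider the MDP in which Player~2 plays uniformly in $\G|X$. Delete a maximal end component that contains a Player~2 vertex with a successor outside $X$.
\end{enumerate}
The final set $X$ equals $U$.
\end{lemma}

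\begin{theorem}\label{th:alg}
For $\Omega=\FP$, computing the values of a game with arbitrary rational rewards is polynomial-time Turing equivalent to solving simple stochastic games. In particular, finite values are rationals of polynomial length, and deciding whether $x(v)\ge q$ for a given rational $q$ is in $\mathrm{NP}\cap\mathrm{coNP}$.
\end{theorem}
\begin{proof}
The procedure in the proof of Lemma~\ref{lem:dec} computes $Z$ and $\Cells$ with at most $2|V|+1$ applications of Lemma~\ref{lem:oracle}. The numbers do not grow between applications, because by Lemma~\ref{lem:cell} each $\phi(v)$ is a sum of at most $|V|$ rewards. Lemma~\ref{lem:U} then gives $U$.

To find $V^0$, consider a safety vector $h$ of $\G|V^0$. Fix an edge of $\G_h$ at each Player~1 vertex. At each probabilistic vertex, fix one of the two alternatives in the description of safety vectors. This leaves a feasible system of strict and non-strict linear inequalities, which has a solution of polynomial length. That solution satisfies $h\le\Gamma_\kappa h$ for $\kappa=2^{-k}$, where $k$ is a fixed polynomial in the input size. Apply Lemma~\ref{lem:oracle} to this $\Gamma_\kappa$ in $\G|U$. The result is finite on $V^0$. By the maximality in Lemma~\ref{lem:part}, it is finite nowhere else.

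In each maximum of $\widehat\Gamma$, fix an argument that is optimal for $x$. Then $y\le\widehat\Gamma y$ becomes a polyhedron, whose greatest point is $x$ by Theorem~\ref{th:gfp}. So $x$ is a vertex of it and has polynomial length. In particular, $x\le b$ for a known bound $b$ of polynomial length. Lemma~\ref{lem:oracle}, applied to $y\mapsto\widehat\Gamma(y+b)-b$, returns $x-b$. Solutions with entries $-\infty$ do not interfere, since the pointwise maximum of such a solution and $x-b$ is a real solution.

Conversely, simple stochastic games may be assumed to be stopping \cite{Condon}, and then every strategy is fair. We place a vertex of reward $1$ in front of the winning sink. The last claim follows because simple stochastic games are in $\mathrm{NP}\cap\mathrm{coNP}$ \cite{Condon}, and this class is closed under polynomial-time Turing reductions.\qed
\end{proof}

In a \emph{stochastic shortest path game}, Player~2 must reach $T$ almost surely at the least expected cost. Restrict such a game to the vertices from which she can ensure termination. There her uniform strategy ensures termination, so the restricted game is stopping under fairness \cite[Thm.~1]{CDDP}. Its fair strategies are exactly those that ensure termination. Corollary~\ref{cor:stop} and Theorem~\ref{th:alg} therefore solve these games for arbitrary weights, with no assumption on non-terminating strategies.

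\section{Related Work}\label{sec:related}

The closest work is \cite{CDDP}, whose model we use. Earlier results on signed total rewards concern transient games \cite{FV} and shortest path games in which non-terminating stationary strategies incur an infinite cost or gain \cite{PB,Yu}. These assumptions exclude the cycles of mean zero that cause our difficulties. Thuijsman and Vrieze \cite{TV} allow such cycles, but their payoff is a limiting average of expected partial sums, which is not sensitive to optional stopping. Br\'azdil, Ku\v{c}era and Novotn\'y \cite{BKN} prove determinacy for non-negative total rewards on infinite graphs, without fairness.

Baier et al.\ \cite{BBDGS} solve the shortest path problem for MDPs with arbitrary integer weights. They identify gambling end components as a source of infinite values, and the game in Proposition~\ref{prop:sharp}(b) is essentially their example. They also flatten end components of weight zero by a ``spider construction''. Our collapse of flat cells adapts that idea to two players and fairness.

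Br\'azdil, Bro\v{z}ek and Etessami \cite{BBE} prove memoryless determinacy of the objective $\liminf_nS_n=-\infty$ in stochastic games. Lemma~\ref{lem:alt} is close to their result, and our proof by biased coins provides the reduction needed in Theorem~\ref{th:alg}. Mayr et al.\ \cite{MSTW} study almost-sure energy-parity objectives, which also combine bounded sums with an $\omega$-regular condition. Anand et al.\ \cite{ANRSS} treat fairness in non-stochastic mean-payoff and energy games. These works do not consider expected total rewards.

The restarting strategies in the Appendix are a variant of the reset strategies of \cite{GH,GK}. Taking an irreversible action with small total probability, as in Lemma~\ref{lem:lower}, is reminiscent of the Big Match \cite{BF}. Lemma~\ref{lem:oracle} rests on the reductions of Andersson and Miltersen \cite{AM}. A recent preprint \cite{OAI} announces a deterministic quasipolynomial algorithm for turn-based stochastic mean-payoff games, which include simple stochastic games. None of our results depends on it, but Theorem~\ref{th:alg} would transfer that bound to our games.

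\section{Concluding Remarks}\label{sec:concl}

Determinacy against a fair minimizer requires neither non-negative rewards nor termination. For the fairness of \cite{CDDP}, the general problem is exactly as hard as simple stochastic games, up to polynomial-time Turing reductions. What signed rewards do change is the memory that Player~1 needs.

Two questions remain open. Theorem~\ref{th:det} covers every fairness condition, but our algorithm covers only $\FP$ and the conditions that reduce to it. It would be useful to extend it to games in which only some edges are fair. We have also not treated the payoff $\liminf_nS_n$. It agrees with ours when rewards are non-negative or the game stops under fairness, but can differ otherwise.

\appendix

\section{Proofs}

We begin with two auxiliary lemmas.

\begin{lemma}\label{lem:alarm}
Let $B$ be Borel, let $0<q<c\le1$, and let $\pi$ be a strategy that ensures $\Prob_v(B)\ge c$. There is a stopping time $\alpha\ge1$, the \emph{alarm}, such that $\pi$ ensures the following.
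\begin{enumerate}
\item[(a)] $\Prob_v(\alpha=\infty)\ge(c-q)/(1-q)$.
\item[(b)] Almost every play with $\alpha=\infty$ is in $B$.
\item[(c)] If $n<\alpha$, then $\omega_0\cdots\omega_n$ extends to a play in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a finite path, take the infimum, over the opponent's strategies, of the probability of $B$ when the path is continued with $\pi$. Let $\alpha$ be the first time at which this infimum is below $q$. Then (c) is clear. The opponent can change strategy after $\alpha$ so that the conditional probability of $B$ is below $q$. Hence $c\le\Prob(\alpha=\infty)+q\,\Prob(\alpha<\infty)$, which is (a). On $\{\alpha=\infty\}$, the conditional probability of $B$ stays at least $q$, so (b) follows from L\'evy's zero-one law.\qed
\end{proof}

Suppose that a player can ensure $\Prob(B)\ge c$ from every vertex. The \emph{restarting strategy} for $B$ uses these strategies with $q=c/2$, and forgets the past at each alarm. This cuts the play into phases, each of which is the last with conditional probability at least $c/2$. The expected number of phases is at most $2/c$, and the last phase is almost surely in $B$.

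\begin{lemma}\label{lem:kohl}
Consider a game on $X\ne\emptyset$ and let $0\le\kappa<1$. Either $h\le\Gamma_\kappa h$ for some $h\in\R^X$, or there are a non-empty $A\subseteq X$, an MD strategy $\pi$ of Player~2 under which no play leaves $A$, and $h\in\R^A$ with $\Gamma_\kappa^\pi h<h$ on $A$. Here $\Gamma^\pi_\kappa$ is the operator of the MDP on $A$ obtained by fixing $\pi$. For $\kappa=0$, the same holds with the players exchanged and the inequalities reversed.
\end{lemma}
\begin{proof}
The operator $\Gamma_\kappa$ is nonexpansive, since it is monotone and commutes with constants. Take $g,h$ from (F5). If $g\ge0$, then $h\le\Gamma_\kappa h$. Otherwise let $m=\min g<0$, $A=\{v\mid g(v)=m\}$ and $h_t=h+t(g-m)$. On $A$ we have $\Gamma_\kappa h_t=h+m$ for all $t$, while $h_t\to+\infty$ outside $A$. So no Player~1 edge or probabilistic edge leaves $A$, and for large $t$ every minimum at a Player~2 vertex of $A$ is attained in $A$. These minimizers define $\pi$. The last claim follows by negating the rewards.\qed
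\end{proof}

\begin{proof}[of Lemma~\ref{lem:plus}]
The event $\{f=+\infty\}$ is prefix-independent. So a vertex of $V_1\cup\VP$ with a successor in $V^+$ is in $V^+$, and so is a vertex of $V_2$ with all successors in $V^+$. This proves the first claim.

For $L\ge0$ let $B_L=\Omega\cap\{\sup_nS_n\le L\}$. Let $A$ be the set of vertices of $U$ from which Player~2 cannot ensure, in $\G|U$, a positive lower bound on the probability of any $B_L$. Fix $L$ and $c>0$ such that she can ensure $\Prob(B_L)\ge c$ from every vertex of $U\setminus A$. We show that $A=\emptyset$.

Let $u\in A$ and $\eps>0$. By (F1), Player~1 can ensure $\Prob_u(B_{L+R+1})\le c\eps$ in $\G|U$. A \emph{stage} consists of playing this strategy until $S_n\ge1$ or $\omega_n\notin A$. It \emph{fails} if it ends outside $A$, or if it lasts forever on a play in $\Omega$. During a stage $S_n\le R+1$, and after a stage that ends outside $A$, Player~2 could switch to her strategy for $B_L$. Hence $c\cdot\Prob(\text{failure})\le c\eps$.

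Let Player~1 play successive stages, resetting the sum each time and using $\eps=2^{-k-1}$ in stage $k\ge1$. With probability at least $1/2$, no stage fails. In that case either infinitely many stages gain at least $1$ each, or the last stage is outside $\Omega$. Either way $f=+\infty$. In $\G$, Player~2 may also leave $U$, but then she enters $V^+$ and Player~1 switches to his strategy there. By (F4), $u\in V^+$, a contradiction.

So $A=\emptyset$, and Player~2 can use the restarting strategy for $B_L$. It ensures $\Omega$ almost surely. By Lemma~\ref{lem:alarm}(c), the sum never rises by more than $L+R$ within a phase. Thus we can take $K_2=2(L+R)/c$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:alt}]
(a) Let $h$ be a safety vector. At each probabilistic vertex $u$, all increments are non-negative or their mean is positive. So for small $\lambda>0$ we have $\sum_v\delta(u,v)e^{-\lambda d_h(u,v)}\le1$ at all these vertices. Under any MD strategy of Player~1 in $\G_h$, the process $e^{-\lambda Y_n}$, with $Y_n=S_n+h(\omega_n)$, is then a supermartingale. Therefore $\Prob(\inf_nY_n\le Y_0-t)\le e^{-\lambda t}$, and integration over $t$ gives (a).

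(b) For every $\kappa\in(0,1)$ the second case of Lemma~\ref{lem:kohl} holds. There are finitely many pairs $(A,\pi)$, so one of them works along a sequence $\kappa\to0$, with vectors $h_\kappa$. For these $\kappa$ we claim:
\begin{equation}\label{eq:comp}
\text{no }z\in[-\infty,\infty)^A\text{ with a finite entry satisfies }z\le\Gamma_\kappa^\pi z.
\end{equation}
Indeed, at a vertex $v$ where $z-h_\kappa$ attains its maximum $m$, we would get
\[
z(v)\le\Gamma^\pi_\kappa z(v)\le\Gamma^\pi_\kappa h_\kappa(v)+m<h_\kappa(v)+m=z(v).
\]

Apply the last part of Lemma~\ref{lem:kohl} to the MDP on $A$. Its second case would give a non-empty set $I\subseteq A$, closed under $\pi$ and the probabilistic edges, and $z\in\R^I$ with $z<\Gamma^\pi z$ on $I$. By continuity, $z\le\Gamma_\kappa^\pi z$ on $I$ for small $\kappa$. Extending $z$ by $-\infty$ contradicts (\ref{eq:comp}). So there is $h\in\R^A$ with $\Gamma^\pi h\le h$, and $S_n+h(\omega_n)$ is a supermartingale under $\pi$.

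Suppose that it is bounded below with positive probability. By (F2) and (F3), there is a play on which eventually only neutral edges are used, and all probabilistic edges from $I=\inf(\omega)$ are taken infinitely often. Then $z=h$ on $I$ and $z=-\infty$ elsewhere again contradicts (\ref{eq:comp}).\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:part}]
Let $W$ be the set of $v\in U$ for which there is a constant $c$ with the following property: for every $K\ge1$, Player~2 can ensure both $\E_v[f]\le-K$ and $\E_v[f^+]\le cK$. One constant $c$ serves all of $W$, and $x=-\infty$ on $W$. Let $X=U\setminus W$.

Suppose that $v\in U$ is a vertex of $V_2\cup\VP$ with a successor in $W$, or a vertex of $V_1$ with all successors in $W$. Player~2 can enter $W$ in one step with probability at least some $p>0$. There she uses her strategy for $(K+R+K_2)/p$, and at other successors she plays safely. This shows $v\in W$. Hence $\G|X$ is a subgame, and Player~2 can leave it only into $V^+$.

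Suppose that $\G|X$ has no safety vector, and take $A$, $h$ and the strategy from Lemma~\ref{lem:alt}(b). From $v\in A$, Player~2 follows this strategy until the first time $\theta$ at which $S_n\le-K-K_2$ or $\omega_n\in W$. By (F4), $\theta<\infty$ almost surely. Extend $h$ to $W$ by a constant so low that all edges from $A$ into $W$ have negative increment. Then $S_n+h(\omega_n)$, stopped at $\theta$, is a supermartingale bounded below by $-K-O(1)$. Fatou's lemma gives $\E[S_\theta^+]\le K+O(1)$.

If $\omega_\theta\in W$, she continues with her strategy for $K+S_\theta^+$. Otherwise she continues safely. Then
\[
\E[f^+]\le\E[S_\theta^+]+K_2+c\,(K+\E[S_\theta^+])=O(K),
\]
and the conditional expectation of $f$ at time $\theta$ is at most $-K$. So $v\in W$, a contradiction. Thus $X$ has the properties required of $V^0$.

From any subset of $U$ with these properties, Player~1 ensures a finite lower bound on $\E[f]$. He uses Lemma~\ref{lem:alt}(a), and switches if the play enters $V^+$. So every such set avoids $W$, and $X$ is the largest one. Finally, $x\le K_2$ on $U$ by Lemma~\ref{lem:plus}.\qed
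\end{proof}

\begin{proof}[of Lemma~\ref{lem:adm}]
Let $B$ be the set of plays of $\G_x$ that are in $\Omega$ and have no productive step. Suppose that from every vertex of $\G_x$, Player~1 can ensure a positive lower bound on the probability of the complement of $B$. If a suffix of a play is outside $B$, so is the play. Hence his restarting strategy ensures $\Prob(B)=0$. Starting this strategy anew after every productive step witnesses admissibility.

Otherwise, by (F1), there is a vertex $v$ from which Player~2 can ensure $\Prob_v(B)\ge1-\eps$ in $\G_x$, for every $\eps\in(0,1/2)$. Let $\alpha$ be the alarm for $q=1/2$, so that $\Prob(\alpha<\infty)\le2\eps$. Choose $\gamma>0$ below all positive values of $x$ and all non-zero $|d_x|$ on $V^0$, and let $M=\max|d_x|$.

In $\G$, she follows this strategy until the alarm rings or Player~1 leaves $\G_x$, and then she settles. Before that moment no step is productive, so $S_n+x(\omega_n)\le x(v)$. Using (F4), we have three cases for small $\eps$.
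\begin{itemize}
\item If she never settles, the play is almost surely in $B$. Then $x(\omega_n)\ge\gamma$ for all $n$, and $f\le x(v)-\gamma$.
\item If Player~1 leaves $\G_x$, he takes an edge with $d_x\le-\gamma$ or an edge into $V^-$. The conditional expected payoff is at most $x(v)-\gamma+\eps$.
\item The alarm rings first with probability at most $2\eps$. The conditional expected payoff is then at most $x(v)+M+\eps$.
\end{itemize}
Thus $x(v)\le x(v)-(1-2\eps)\gamma+2\eps M+\eps$, which is false for small $\eps$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:sharp}]
The vector with values $0,0,-1,1,-1,10,0$ at $a,b,c,w,\ell,p,t$ is a safety vector. By Corollary~\ref{cor:stop}, the value is the greatest fixed point, namely $10$. If Player~1 never leaves, Player~2 obtains $10-L$ by closing when the sum reaches $-L$, and this strategy is fair. This proves (b), since the equation $y(a)=\min\{10,y(a)\}$ still has greatest solution $10$.

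Fix a strategy of Player~1, and let $q$ be the probability that he never leaves if the table is never closed. Suppose $q=0$, and let Player~2 close at $-L$. The winnings from the coin form a martingale bounded below, so their final expectation is at most $0$. The probability that she closes tends to $0$ as $L\to\infty$. So the strategy ensures at most $0$.

Suppose $q>0$ and the strategy has finite memory, updated as a function of the vertices visited. Its product with the game has a reachable BSCC in which he never leaves. So after some finite history of positive probability he bets forever. Player~2 closes as soon as possible if the play departs from this history, and otherwise closes at $-L$. The payoff tends to $-\infty$ with $L$.

If Player~2 closes in round $n$, the expected payoff is $10$ times the probability that Player~1 has not left before. So an optimal strategy would never leave, and we saw that this ensures only $-\infty$. This proves (a).

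For (c), suppose $q>0$, and let Player~2 choose $j\ge1$ with probability $2^{-j}$ and close at $-4^j$. The payoff is $10-4^j$ with probability at least $q2^{-j}$, so $\E[\rew^-]=\infty$. Together with the case $q=0$, this gives $\sup\inf\le0$, and leaving at once ensures $0$. Against a fixed fair strategy, let Player~1 leave in round $n$. The payoff is bounded, and its expectation is $10$ times the probability that the table has been closed by then. This tends to $10$. Closing at once gives $10$, so $\inf\sup=10$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:cell}]
Let $(D,y)$ be a cell that is not flat. We give a memoryless strategy of Player~1 in $\G_y$ that ensures $f=+\infty$ almost surely. By (F3), almost every play with $f<+\infty$ is fair and eventually uses only neutral edges. Consider such a play that also satisfies (F2), and let $J=\inf(\omega)$.

If (i) fails, he plays uniformly in $\G_y$. Then $J$ is closed under all edges of $\G_y$, so $J=D$. All Player~1 edges and probabilistic edges of $\G_y$ are taken infinitely often, and so is some edge of each Player~2 vertex. These edges are neutral, which gives (i), a contradiction.

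Suppose that (i) holds, and that a Player~2 edge leaves an end component $I$ of $\M_y$. He plays uniformly among the edges of $I$ when in $I$, and uniformly in $\G_y$ elsewhere. The set $J$ is closed under all edges of $\G_y$ that start outside $I$, so it meets $I$. Since eventually only neutral edges are used, $J\subseteq I$. As $J$ is closed under the edges of $I$, we get $J=I$, which contradicts fairness.

Now let the cell be flat. A BSCC of the graph of neutral edges is an end component of $\M_y$. By (i) and (ii) it is closed under all edges of $\G_y$, so it equals $D$. If Player~1 plays uniformly in $\G_y$, almost every fair play visits all of $D$. So if $D$ meets $V^+$, it is contained in $V^+$. Otherwise $D\subseteq U$, and $y$ is a safety vector of $\G|D$. Lemma~\ref{lem:part} gives $D\subseteq V^0$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:dec}]
Start with $Z=\emptyset$ and $\Cells=\emptyset$. Call a vertex \emph{free} if it is neither in $Z$ nor in a member of $\Cells$. On $[-\infty,\infty)^V$ define
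\[
\Psi y(v)=\begin{cases}
-\infty&\text{if }v\in Z,\\
\phi(v)+\ex_C(y)&\text{if }v\in C\text{ for some }(C,\phi)\in\Cells,\\
\Gamma y(v)&\text{if $v$ is free.}
\end{cases}
\]
The procedure stops when $y\le\Psi y$ has no solution with a finite entry. As $\Psi$ commutes with constants, it suffices to examine solutions $y\le0$. Lemma~\ref{lem:oracle} applies after replacing each coordinate that is identically $-\infty$ by $y(v)-1$.

\emph{One round.} Take a solution with a finite entry and replace it by its image under $\Psi$. We get a solution $y$ such that $y-\phi$ is constant on each member. Let $X$ be the set where $y$ is finite. Then $y$ is a subsolution on $X$, and no Player~2 edge leaves $X$. Each member $C\subseteq X$ is strongly connected in $\G_y$, and has an exit in $\G_y$ because $y\le\Psi y$.

Let $D$ be a BSCC of $\G_y$. It is a cell, and it strictly contains every member that it meets. Remove these members from $\Cells$. If $D$ is flat, add it to $\Cells$ with the normalized $y|_D$. Otherwise add its vertices to $Z$, which preserves $Z\subseteq V^+$ by Lemma~\ref{lem:cell}. The set $D$ contains a free vertex or at least two members. So $|\Cells|$ plus twice the number of free vertices decreases, and there are at most $2|V|$ rounds.

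\emph{Correctness.} Suppose that the procedure has stopped, and let $(D,y)$ be a cell disjoint from $Z$. For each member $(C,\phi)$ that meets $D$, let $m_C=\max_{C\cap D}(y-\phi)$, and let $I_C$ be the set where this maximum is attained. Call an edge from $I_C$ \emph{relevant} if it is probabilistic, a $\phi$-neutral Player~2 edge, or a Player~1 edge of $\G_y$.

A relevant edge $(u,u')$ that is not an exit has $u'\in C\cap D$. By the choice of $I_C$ and the flatness of $C$,
\[
d_y(u,u')\le d_\phi(u,u')\le0 .
\]
On the other hand, $d_y\ge0$ on the players' edges in $\G_y$, and $d_y$ has non-negative mean at probabilistic vertices. So equality holds throughout, and the edge is $\phi$-neutral and ends in $I_C$.

Suppose that some member $C$ meeting $D$ has no relevant exit. A BSCC of the graph of relevant edges on $I_C$ is then an end component of $\M_\phi$. By (ii) it is closed under all Player~2 edges, and hence under all edges of $\G_y$. So it equals $D$. Thus $D=I_C$, as the lemma requires.

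Otherwise every member that meets $D$ has a relevant exit. Let $y'=\phi+m_C$ on each such member, $y'=y$ on the free vertices of $D$, and $y'=-\infty$ elsewhere. Then $y'\ge y$ on $D$, so $y'\le\Gamma y'$ at the free vertices of $D$. A relevant exit $(u,u')$ of $C$ gives
\[
\ex_C(y')\ge r(u)+y(u')-\phi(u)\ge y(u)-\phi(u)=m_C .
\]
So $y'\le\Psi y'$, although the procedure has stopped. This is a contradiction.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:U}]
Deleted vertices are in $V^+$, by induction. This is clear for rule (a). For rule (b), Player~1 plays uniformly among the edges of the end component until Player~2 leaves $X$. Almost every fair play that stays in $X$ would visit the whole component infinitely often, and therefore also a successor outside $X$. So almost surely the play is unfair or enters $V^+$.

For the converse, note that a shuffle of two sequences in $\FP$ is in $\FP$, since the sets of recurrent vertices are joined. Also, each partial sum of a shuffle is the sum of two partial sums of its parts. So (F6) gives an MD strategy $\sigma$ of Player~1 that is optimal for the event $\{f=+\infty\}$. It suffices to give this event probability $0$ against $\sigma$ from the final set $X$.

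Player~2 plays uniformly in $\G|X$ until the play reaches a BSCC $D$ of the resulting Markov chain. Since rule (b) does not apply, no Player~2 edge of $\G$ leaves $D$. Apply Lemma~\ref{lem:kohl} with $\kappa=0$ to the MDP on $D$ obtained by fixing $\sigma$.

In the first case we obtain $h$ such that $(D,h)$ is a cell disjoint from $Z$ and $\sigma$ stays in $\G_h$. By Lemma~\ref{lem:dec}, $D$ lies in a flat cell $(C,\phi)$ with $h-\phi$ constant on $D$. Player~2 continues uniformly among her neutral edges. The sums are then bounded, and the play is almost surely fair by (ii).

In the second case we obtain $A\subseteq D$, $\pi$ and $h$. Let Player~2 play uniformly on $D\setminus A$. On $A$, she follows $\pi$ with probability $1-\eta$ and plays uniformly otherwise. For $\eta=0$, every stationary distribution is supported in $A$, and has negative mean reward because $\Gamma^\pi h<h$. For $\eta>0$ the chain is irreducible, and as $\eta\to0$ its stationary distribution accumulates only at stationary distributions for $\eta=0$. So for small $\eta>0$ we have $S_n\to-\infty$ almost surely, and the play is almost surely fair by (F2).\qed
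\end{proof}

\begin{proof}[of Corollary~\ref{cor:stop}]
Uniform play in a cell is fair, never leaves the cell, and visits all of it. So every cell contains a terminal vertex, and hence consists of that vertex alone. Such a cell is flat. Thus the procedure of Lemma~\ref{lem:dec} yields $Z=\emptyset$, and the members of $\Cells$ are the terminal vertices. No rule of Lemma~\ref{lem:U} applies, so $V^+=\emptyset$. Finally, $\widehat\Gamma y$ is $0$ on $T$ and agrees with $\Gamma y$ elsewhere.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:nonneg}]
Here $x\ge0$ and $V^-=\emptyset$. Theorem~\ref{th:gfp} implies that $x=\Gamma x$ in $\G|V^0$, and that $x-\phi=\max\{0,\ex_C(x)\}$ on each member $C\subseteq V^0$. Let $Y_n=S_n+x(\omega_n)$.

\emph{Player~1.} On $V^+$ he uses the strategy $\sigma$ from the proof of Lemma~\ref{lem:U}. Player~2 could play safely upon entering $U$. So against each of her strategies, $\sigma$ achieves $f=+\infty$ with positive probability on plays that never leave $V^+$.

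In each member $C\subseteq V^0$ he picks a target. If some exit belongs to $\G_x$, the target is its source, and there he takes that exit. Otherwise $x=\phi$ on $C$, and the target is a vertex with $x=0$. At his other vertices in $C$ he follows shortest neutral paths to the target. At all remaining vertices of $V^0$ he takes any edge of $\G_x$.

Fix a strategy of Player~2 with $\E_v[f]<\infty$, where $v\in V^0$. Almost surely the play is fair and stays in $V^0$. Then $\inf(\omega)$ is a cell, so it lies in a member and contains its target. This target cannot be the source of a chosen exit, so $x(\omega_n)=0$ infinitely often. The submartingale $Y_n$ lies between $0$ and $f+\max_{V^0}x$. It therefore converges, and its limit is $f$. Dominated convergence gives $\E_v[f]\ge x(v)$.

\emph{Player~2.} She plays uniformly on $V^+$, and uniformly among her $x$-neutral edges on $V^0$. From $V^0$, the process $Y_n$ is a non-negative supermartingale and $S_n\le Y_n$. So $\E_v[\rew]\le x(v)$.

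It remains to check fairness. Plays that stay in $V^+$ are almost surely fair by (F2). On the other plays, by (F2) and (F3), the edges taken infinitely often almost surely form an end component $I$ of neutral edges that contains all neutral edges of its Player~2 vertices. Suppose that a Player~2 edge leaves $I$. From $u\in I$, let Player~1 play uniformly among the edges of $I$. A fair opponent almost surely takes an edge into $V^+$ or a non-neutral edge, whose increment is at least some fixed $\gamma>0$. He then plays optimally and obtains at least $x(u)+\gamma$, which is impossible. So no Player~2 edge leaves $I$, and the play is fair.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:oracle}]
For $0<\beta<1$, let $y_\beta\le0$ be the unique fixed point of the contraction $y\mapsto\beta\min\{0,\Psi y\}$. On non-positive vectors this map is non-increasing in $\beta$. So $y_\beta$ decreases to some $y_*\in[-\infty,0]^X$ as $\beta\to1$, and $y_*\le\Psi y_*$ by continuity. Any solution $y\le0$ satisfies $y\le\beta\min\{0,\Psi y\}$, and hence $y\le y_\beta$. Thus $y_*$ is the greatest solution.

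For $\beta=\lambda^2$, the vector $y_\beta$ is the value of a turn-based stochastic game with discount factor $\lambda$ and rewards scaled by $\lambda$. In it the minimizer first decides whether to stop with payoff $0$, and then the owner of the coordinate picks one of its affine maps. By \cite{AM}, optimal MD strategies of discounted turn-based games with binary data can be computed in polynomial time with an SSG oracle.

For a fixed pair of MD strategies, Cramer's rule expresses the values, and the gain from each one-step deviation, as rational functions of $\lambda$. Their degrees and the lengths of their coefficients are polynomially bounded. Hence there is $\lambda_0=1-2^{-k}$, with $k$ a fixed polynomial in the input size, such that each of these functions has constant sign on $[\lambda_0,1)$. A pair of strategies that is optimal at $\lambda_0$ is therefore optimal on the whole interval. We compute such a pair, compute its value as a rational function of $\lambda$, and take the limit $\lambda\to1$.\qed
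\end{proof}

\end{document}
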